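\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title[A direct proof for mass-critical neutron stars]{A Direct Proof for Mass-Critical Neutron Stars in the Hartree--Fock--Bogoliubov and Hartree--Fock Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Guo, Nam and Ou Yang showed that, at the Chandrasekhar mass, the
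Hartree--Fock--Bogoliubov energy of a neutron star has a minimizer if and only if the rest mass of
the particles is zero. Their argument depends on the existence theorem of Lenzmann and Lewin for
sub-critical masses. We give a short proof from standard inequalities, which needs neither that
theorem nor any spatial localization, Euler--Lagrange equation or decay estimate. The main
observation is that the energy of a massless zero-energy state becomes negative when a faint,
widely spread copy of the same state is added to it. The same lemmas lead to a self-contained proof
of the companion theorem on Hartree--Fock minimizers at the critical mass.
\end{abstract}

\maketitle

\section{Introduction}

A standard model of a neutron star or a white dwarf consists of fermions with kinetic energy
\[
K_m=\sqrt{p^2+m^2}-m,\qquad p=-i\nabla,\quad m\ge0,
\]
which attract each other through the potential $-\kappa|x-y|^{-1}$. At short distances the two
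energies scale in the same way, so the star collapses once its mass exceeds a {\em critical mass}.
This was predicted by Chandrasekhar \cite{Cha} and derived from many-body quantum mechanics by Lieb
and Yau \cite{LY}. The Hartree--Fock (HF) and Hartree--Fock--Bogoliubov (HFB) theories restrict the
many-body energy to Slater determinants and to quasi-free states, respectively \cite{BLS}. Each has
its own critical mass.

Lenzmann and Lewin \cite{LL} proved that minimizers exist below the critical mass when $m>0$, and
they expected that there is no HFB minimizer at the critical mass. This was confirmed by Chen, Guo,
Nam and Ou Yang \cite{CGNO}, who also settled the HF case and later studied Yukawa interactions
\cite{CGNO2}. The substantial step in \cite{CGNO} is the construction of a minimizer of critical
mass for $m=0$. It is carried out by concentration-compactness, with the spatial localization
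estimates of \cite{LL}, and dichotomy is excluded by appealing to \cite[Theorem~1]{LL}. That theorem
is the main result of \cite{LL}. Its proof passes through the HFB equation, a decay estimate for
minimizers of possibly infinite rank, and the extraction of two receding clusters.

The aim of this paper is to replace that chain of arguments by a direct one. We decompose states
only by orthogonal projections. A projection onto low momenta produces a trial state which shows
that every nonzero state of zero energy has at least the critical mass. A projection of finite rank
shows that weak limits of minimizing sequences have zero energy. We now state the results and
describe these two steps.

\subsection{Hartree--Fock--Bogoliubov theory}

Fix any number $q\ge1$ of spin states. Let $\fS_1$ and $\fS_2$ be the trace-class and
Hilbert--Schmidt operators on $L^2(\R^3;\C^q)$, and put $\Lambda=(1+|p|)^{1/2}$. The space $\cX$
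consists of the pairs $\omega=(\gamma,\alpha)$ with $\gamma^*=\gamma$, $\alpha^T=-\alpha$ and
\[
\|\omega\|_\cX=\|\Lambda\gamma\Lambda\|_{\fS_1}+\|\Lambda\alpha\|_{\fS_2}<\infty .
\]
This norm is equivalent to the one in \cite{LL,CGNO}. The set of HFB states is
\[
\cK=\{\omega\in\cX:\ 0\le\Gamma_\omega\le1\},\qquad
\Gamma_\omega=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}.
\]
We identify operators with their kernels and write $\rho_\omega$ for the density of $\gamma$. With
\[
D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad X(a)=\iint\frac{|a(x,y)|^2}{|x-y|}\,dx\,dy,
\]
the mass, the massless kinetic energy and the interaction of $\omega$ are
\[
M(\omega)=\Tr\gamma,\qquad T(\omega)=\Tr(|p|\gamma),\qquad
W(\omega)=D(\rho_\omega,\rho_\omega)-X(\gamma)+X(\alpha).
\]
The HFB problem is
\[
\cE_m(\omega)=\Tr(K_m\gamma)-\frac\kappa2W(\omega),\qquad
I_m(\lambda)=\inf\{\cE_m(\omega):\ \omega\in\cK,\ M(\omega)=\lambda\}.
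\]
For $0<\kappa<4/\pi$, the critical mass $\lambda_c\in(0,\infty)$ is defined by
\begin{equation}\label{eq:crit}
I_m(\lambda)>-\infty\ \text{ for }\lambda\le\lambda_c,\qquad
I_m(\lambda)=-\infty\ \text{ for }\lambda>\lambda_c .
\end{equation}
It does not depend on $m\ge0$, see \cite[Proposition 2.1]{LL}. This definition is all that we take
from \cite{LL}. Our main purpose is to prove the following result, which is
\cite[Theorem 1.1]{CGNO}.

\begin{thm}[HFB theory at the critical mass]\label{thm:HFB}
Let $0<\kappa<4/\pi$. Then $I_m(\lambda_c)=-m\lambda_c$ for all $m\ge0$, and the following hold.
\begin{enumerate}
\item The infimum $I_0(\lambda_c)$ is attained. Every minimizing sequence, normalized by
$T(\omega_n)=1$, is relatively compact in $\cX$ up to translations.
\item For $m>0$, the infimum $I_m(\lambda_c)$ is not attained.
\end{enumerate}
\end{thm}

In \cite{CGNO}, the normalization and the translations appear in the proof and are left implicit in
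the statement. Neither can be dropped: translating a minimizer to infinity, or spreading it out by
dilations, gives a minimizing sequence that tends weakly to zero.

The proof rests on a factor of two. If $\cE_0(\omega)=0$, then
$T(\omega)-\frac\kappa2X(\alpha)\le\frac\kappa2D(\rho_\omega,\rho_\omega)$. The left side is the
first-order cost of a faint copy of $\omega$. If this copy is widely spread, it sees $\omega$ as a
point mass, and for a good choice of center it gains at least $\kappa D(\rho_\omega,\rho_\omega)$ in
the same units. Pauli's principle is respected by giving the two states disjoint momenta, and
Hardy's inequality shows that the price of doing so is of lower order. Hence arbitrarily little
additional mass makes the energy negative, and therefore $M(\omega)\ge\lambda_c$.

Several ingredients are classical. Binding by a widely spread particle goes back to Zhislin
\cite{Zh}, and to Lieb and Simon \cite{LS} in the HF theory. Lemma \ref{lem:split} plays the role of
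the Brezis--Lieb lemma \cite{BL}; for the localization of states by general operators and by
finite-rank projections, see \cite{Lew,LNR}. Lemma \ref{lem:nonvan} is a form of the non-vanishing
lemma of Lions \cite{Lions}. The passage from $m=0$ to $m>0$ is the scaling argument of
\cite[Lemma 1.2]{CGNO}. We include proofs of all these steps.

\subsection{Hartree--Fock theory}

Let $\cP_N$ be the set of orthogonal projections of rank $N$ with range in $H^{1/2}$, and identify
$\gamma$ with $(\gamma,0)\in\cK$. For $\kappa>0$, put
\[
I^{\rm HF}_m(N)=\inf_{\gamma\in\cP_N}\cE_m(\gamma),\qquad
\kappa_N=\inf_{\gamma\in\cP_N}\frac{2T(\gamma)}{W(\gamma)}\quad(N\ge2),\qquad\kappa_1=\infty .
\]
The critical mass $N_c$ is the largest $N$ with $I^{\rm HF}_m(N)>-\infty$. The lemmas behind Theorem
\ref{thm:HFB} also yield \cite[Theorem 1.5]{CGNO}, in the following form.

\begin{thm}[HF theory at the critical mass]\label{thm:HF}
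The infima $\kappa_N$, $N\ge2$, are attained and decrease strictly to $0$. For $m>0$ and $N\ge2$,
\begin{enumerate}
\item if $\kappa>\kappa_N$, then $I^{\rm HF}_m(N)=-\infty$;
\item if $\kappa=\kappa_N$, then $I^{\rm HF}_m(N)=-mN$ is not attained;
\item if $0<\kappa<\kappa_N$, then $I^{\rm HF}_m(N)$ is attained.
\end{enumerate}
Thus $N_c=N$ for $\kappa_{N+1}<\kappa\le\kappa_N$, $N\geq 1$, and $I_m^{\rm HF}(N_c)$ is attained
exactly when $\kappa\notin\{\kappa_N\}_{N\ge2}\cup(\kappa_2,\infty)$.
\end{thm}

We do not revisit the asymptotic formulas, the properties of the optimal orbitals or the blow-up
profile that are also obtained in \cite{CGNO}.

\subsection*{Organization of the proof}
Section \ref{sec:HFB} contains the complete proof of Theorem \ref{thm:HFB}. Section \ref{sec:HF} is
needed only for Theorem \ref{thm:HF}.

\section{Hartree--Fock--Bogoliubov minimizers}\label{sec:HFB}

We use the Hardy and Hardy--Kato inequalities in $\R^3$ (see \cite{Her}),
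\[
|x|^{-2}\le4p^2,\qquad |x|^{-1}\le\frac\pi2|p| .
\]
Let $\omega=(\gamma,\alpha)\in\cK$ and $V_\omega=\rho_\omega*|x|^{-1}$. We have
$|\gamma(x,y)|^2\le\rho_\omega(x)\rho_\omega(y)$, and $\Gamma_\omega^2\le\Gamma_\omega$ gives
$\alpha\alpha^*\le\gamma$. By Hardy--Kato, $\|V_\omega\|_\infty$ and $X(\alpha)$ are at most
$\frac\pi2T(\omega)$. Since $D(\rho_\omega,\rho_\omega)\le M(\omega)\|V_\omega\|_\infty$, it follows
that
\begin{equation}\label{eq:basic}
\Big(1-\frac{\kappa\pi}4\big(1+M(\omega)\big)\Big)T(\omega)\le\cE_0(\omega)\le T(\omega).
\end{equation}
The dilation $a^\eps(x,y)=\eps^3a(\eps x,\eps y)$ of both kernels gives a state $\omega^\eps$ of the
same mass, and it multiplies $T$ and $W$ by $\eps$. So for $\kappa<4/\pi$, \eqref{eq:crit} implies
that $I_0(\lambda_c)=0$ and
\begin{equation}\label{eq:pos}
\cE_0(\omega)\ge0\quad\text{whenever }M(\omega)\le\lambda_c .
\end{equation}

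Let $P$ be an orthogonal projection which is bounded on $H^{1/2}$, and let $Q=1-P$. We write
$P\omega=(P\gamma P,P\alpha\bar P)$. Then
\begin{equation}\label{eq:sum}
Q\omega+P\sigma\in\cK\quad\text{for all }\omega,\sigma\in\cK .
\end{equation}
Indeed, $\Gamma_{Q\omega+P\sigma}$ is the direct sum of the compressions of $\Gamma_\omega$ and
$\Gamma_\sigma$ to the ranges of $Q\oplus\bar Q$ and $P\oplus\bar P$. In particular, $Q\omega\in\cK$.

The three interaction terms can be handled together. Let $w=|x-y|^{-1}$, and let $U$ exchange the
two particles. Viewing $\alpha$ as a two-particle function, we have
\[
W(\omega)=\Tr(w\Theta_\omega),\qquad
\Theta_\omega=(1-U)(\gamma\otimes\gamma)+|\alpha\rangle\langle\alpha|\ge0 .
\]
With subscripts indicating the particle on which an operator acts,
\begin{equation}\label{eq:two}
\Tr(\Lambda_i^2\Theta_\omega)\le\big(2M(\omega)+1\big)\big(M(\omega)+T(\omega)\big),\qquad i=1,2.
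\end{equation}
Since $\Theta_{Q\omega}=Q_1Q_2\Theta_\omega Q_1Q_2$ and $1-Q_1Q_2=P_1+P_2Q_1$, we obtain
\begin{equation}\label{eq:diff}
W(\omega)-W(Q\omega)=\Re\Tr\big[(1+Q_1Q_2)\,w\,(P_1+P_2Q_1)\,\Theta_\omega\big].
\end{equation}
Traces of unbounded operators are always meant in the sense of quadratic forms. The three lemmas
below hold for every $\kappa>0$.

\subsection{Zero energy forces the critical mass}

\begin{lem}[Adding a widely spread state]\label{lem:add}
Suppose that $\omega,\sigma\in\cK$ satisfy
\[
\cE_0(\sigma)<\kappa M(\omega)\|V_\sigma\|_\infty .
\]
Then there is $\widetilde\omega\in\cK$ with $M(\widetilde\omega)\le M(\omega)+M(\sigma)$ and
$\cE_0(\widetilde\omega)<\cE_0(\omega)$.
\end{lem}

\begin{proof}
After translating $\sigma$, we have
\begin{equation}\label{eq:gain}
\cE_0(\sigma)<\kappa M(\omega)V_\sigma(0).
\end{equation}
By Hardy--Kato, both sides are continuous in $\sigma\in\cX$. So \eqref{eq:gain} remains true for
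$1_{\{|p|\le L\}}\sigma$ when $L$ is large. It is also invariant under dilations of $\sigma$. We may
therefore assume that $\sigma=1_{\{|p|\le1\}}\sigma$.

Let $P=1_{\{|p|\le\eps\}}$ and $Q=1-P$, so that $P\sigma^\eps=\sigma^\eps$. By \eqref{eq:sum},
\begin{equation}\label{eq:trial}
\widetilde\omega=Q\omega+\sigma^\eps
\end{equation}
belongs to $\cK$, and its mass is at most $M(\omega)+M(\sigma)$. With $\omega=(\gamma,\alpha)$ and
$\sigma=(g,a)$, its energy is
\begin{equation}\label{eq:expand}
\begin{split}
\cE_0(\widetilde\omega)={}&\cE_0(Q\omega)+\eps\,\cE_0(\sigma)
-\kappa D(\rho_{Q\omega},\rho_{\sigma^\eps})\\
&+\kappa\Re\langle Q\gamma Q,wg^\eps\rangle_{L^2(\R^6)}
-\kappa\Re\langle Q\alpha\bar Q,wa^\eps\rangle_{L^2(\R^6)} .
\end{split}
\end{equation}
Let $\eps\to0$. Then $P\to0$ strongly, so $Q\omega\to\omega$ in $\cX$.

Hardy's inequality gives $\|wP_i\psi\|\le2\eps\|P_i\psi\|$. Write
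$\Theta_\omega=\sum_j|\psi_j\rangle\langle\psi_j|$, where $\sum_j\|\psi_j\|^2<\infty$. By
\eqref{eq:diff} and dominated convergence,
\[
|W(\omega)-W(Q\omega)|\le4\eps\sum_j\|\psi_j\|\big(\|P_1\psi_j\|+\|P_2\psi_j\|\big)=o(\eps).
\]
As $T(Q\omega)\le T(\omega)$, this proves $\cE_0(Q\omega)\le\cE_0(\omega)+o(\eps)$.

Hardy's inequality also gives $wg\in L^2(\R^6)$. We have $wg^\eps=\eps(wg)^\eps$, and the dilations
$(wg)^\eps$ tend weakly to zero in $L^2(\R^6)$. The same holds for $a$. Hence the second line of
\eqref{eq:expand} is $o(\eps)$.

Finally, $\rho_{Q\omega}\to\rho_\omega$ in $L^1$, so Fatou's lemma yields
\[
\liminf_{\eps\to0}\frac{D(\rho_{Q\omega},\rho_{\sigma^\eps})}{\eps}
=\liminf_{\eps\to0}\iint\frac{\rho_{Q\omega}(x)\rho_\sigma(y)}{|\eps x-y|}\,dx\,dy
\ge M(\omega)V_\sigma(0).
\]
Altogether,
\[
\cE_0(\widetilde\omega)\le\cE_0(\omega)+\eps\big(\cE_0(\sigma)-\kappa M(\omega)V_\sigma(0)\big)+o(\eps).
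\]
By \eqref{eq:gain}, this is less than $\cE_0(\omega)$ for small $\eps$.
\end{proof}

\begin{cor}\label{cor:mass}
Let $0<\kappa<4/\pi$. If $0\ne\omega\in\cK$ and $\cE_0(\omega)\le0$, then $M(\omega)\ge\lambda_c$.
\end{cor}

\begin{proof}
For $0<t<1$, let $\sigma=(t\gamma,\sqrt{t(1-t)}\,\alpha)$. Then $\sigma\in\cK$, because
\[
\Gamma_\sigma\ge A\Gamma_\omega A\ge0,\qquad 1-\Gamma_\sigma\ge B(1-\Gamma_\omega)B\ge0
\]
for $A=\diag(\sqrt t,\sqrt{1-t})$ and $B=\diag(\sqrt{1-t},\sqrt t)$. The assumption
$\cE_0(\omega)\le0$ gives
\[
\cE_0(\sigma)=t\Big(T(\omega)-\frac\kappa2X(\alpha)\Big)+O(t^2)
\le\frac{t\kappa}2M(\omega)\|V_\omega\|_\infty+O(t^2).
\]
Since $V_\sigma=tV_\omega\neq 0$, Lemma \ref{lem:add} applies for all small $t$. It produces a state
of negative energy and mass at most $(1+t)M(\omega)$. By \eqref{eq:pos}, we must have
$(1+t)M(\omega)>\lambda_c$. Now let $t\to0$.
\end{proof}

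\subsection{Weak limits}

For states in $\cK$, we write $\omega_n\wto\omega$ if $M(\omega_n)+T(\omega_n)$ is bounded and
$\gamma_n\to\gamma$, $\alpha_n\to\alpha$ in the weak operator topology. The constraint
$0\le\Gamma_\omega\le1$ is weakly closed, and $M$ and $T$ are weakly lower semicontinuous. So every
sequence in $\cK$ with bounded $M+T$ has such a limit in $\cK$ along a subsequence.

If $\omega_n\wto\omega$, then also $\Theta_{\omega_n}\to\Theta_\omega$ in the weak operator
topology. Approximating compact operators by finite-rank ones and using \eqref{eq:two}, we get
\begin{equation}\label{eq:weak}
\Tr(b\gamma_n)\to\Tr(b\gamma),\qquad \Tr(b'\Theta_{\omega_n})\to\Tr(b'\Theta_\omega)
\end{equation}
for all compact forms $b$ on $H^{1/2}(\R^3)$ and $b'$ on $H^{1/2}(\R^6)$.

\begin{lem}[Removing finitely many orbitals]\label{lem:split}
Let $\omega_n\wto\omega$, let $P$ be an orthogonal projection of finite rank with range in
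$H^{1/2}$, and let $Q=1-P$. For $F\in\{M,T,\cE_m\}$, $m\ge0$, we have
\[
F(\omega_n)-F(Q\omega_n)\to F(\omega)-F(Q\omega).
\]
\end{lem}

\begin{proof}
The forms $1-Q$ and $K_m-QK_mQ$ are bounded on $H^{1/2}$ and have finite rank, so \eqref{eq:weak}
applies to the one-body terms. For $W$, we show that the form in \eqref{eq:diff} is compact. The
$Q_i$ are bounded on $H^{1/2}(\R^6)$, and $w^{1/2}:H^{1/2}(\R^6)\to L^2$ is bounded. By symmetry, it
is therefore enough to prove that $w^{1/2}P_1:H^{1/2}(\R^6)\to L^2$ is compact.

We may take $P=|u\rangle\langle u|$. Then $P_1\psi=u\otimes f$, where $f\in H^{1/2}(\R^3)$ depends
boundedly on $\psi$, and
\[
\|w^{1/2}(u\otimes f)\|^2=\int\big(|u|^2*|x|^{-1}\big)|f|^2 .
\]
The potential $|u|^2*|x|^{-1}$ is bounded and vanishes at infinity. This is clear for
$u\in C_c^\infty$, and it extends to $u\in H^{1/2}$ by density and Hardy--Kato. Compactness now
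follows from Rellich's theorem.
\end{proof}

\begin{lem}[Non-vanishing]\label{lem:nonvan}
Let $\omega_n\in\cK$ have bounded $M+T$, and let $\liminf_nD(\rho_{\omega_n},\rho_{\omega_n})>0$.
Then $\omega_n\wto\omega\ne0$ after translations and along a subsequence.
\end{lem}

\begin{proof}
Let $\rho_n=\rho_{\omega_n}$. Sobolev's inequality $\|u\|_3^2\le C\langle u,|p|u\rangle$, applied to
the eigenfunctions of $\gamma_n$, gives $\|\rho_n\|_{3/2}\le CT(\omega_n)$. For $0<r<1$, split the
integral at $|x-y|=r$ and $|x-y|=1/r$, and use Young's inequality on the innermost part:
\[
D(\rho_n,\rho_n)\le Cr\|\rho_n\|_{3/2}^2+\frac{\|\rho_n\|_1}r\sup_z\int_{B(z,1/r)}\rho_n
+r\|\rho_n\|_1^2 .
\]
Fix $r$ small. After translations, $\int_{B(0,1/r)}\rho_n\ge c>0$ for large $n$. By Rellich's
theorem and \eqref{eq:weak}, this bound passes to any weak limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HFB}}

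Consider any sequence $\omega_n\in\cK$ with
\begin{equation}\label{eq:seq}
M(\omega_n)\to\lambda_c,\qquad T(\omega_n)=1,\qquad\limsup_{n\to\infty}\cE_0(\omega_n)\le0 .
\end{equation}
Such sequences exist: by \eqref{eq:crit} there are states of negative energy and mass
$\lambda_c+1/n$, and we can dilate them. Every normalized minimizing sequence also satisfies
\eqref{eq:seq}.

\medskip\noindent
{\bf Step 1. Existence for $m=0$.} Since $X(\alpha_n)\le\pi/2$, we have
\[
\frac\kappa2\liminf_{n\to\infty} D(\rho_{\omega_n},\rho_{\omega_n})\ge1-\frac{\kappa\pi}4>0 .
\]
By Lemma \ref{lem:nonvan}, we may assume that $\omega_n\wto\omega=(\gamma,\alpha)$ with
$0<M(\omega)\le\lambda_c$. The eigenfunctions of $\gamma$ with positive eigenvalues lie in
$H^{1/2}$. Let $P^k$ project onto the first $k$ of them (onto all, if there are fewer), and let
$Q^k=1-P^k$. Then $M(Q^k\omega)$ and $T(Q^k\omega)$ are tails of convergent series, so they tend to
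zero as $k\to\infty$. For fixed $k\ge1$, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:restmass}
\lim_{n\to\infty}M(Q^k\omega_n)=\lambda_c-M(\omega)+M(Q^k\omega)<\lambda_c .
\end{equation}
Hence, by \eqref{eq:pos}, Lemma \ref{lem:split} and \eqref{eq:basic},
\begin{equation}\label{eq:restenergy}
0\le\limsup_{n\to\infty}\cE_0(Q^k\omega_n)\le\cE_0(Q^k\omega)-\cE_0(\omega)
\le T(Q^k\omega)-\cE_0(\omega).
\end{equation}
Letting $k\to\infty$, we find $\cE_0(\omega)\le0$. By Corollary \ref{cor:mass},
$M(\omega)=\lambda_c$. Thus $\omega$ is a minimizer for $I_0(\lambda_c)=0$.

\medskip\noindent
{\bf Step 2. Strong convergence.} The limit in \eqref{eq:restmass} now equals $M(Q^k\omega)$, which
is small for large $k$. For such $k$ and large $n$, \eqref{eq:basic} gives
$\cE_0(Q^k\omega_n)\ge\frac12(1-\frac{\kappa\pi}4)T(Q^k\omega_n)$. With \eqref{eq:restenergy}, this
shows that
\begin{equation}\label{eq:tight}
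\lim_{k\to\infty}\limsup_{n\to\infty}\,(M+T)(Q^k\omega_n)=0 .
\end{equation}
By Lemma \ref{lem:split}, $T(Q^k\omega_n)\to1-T(\omega)+T(Q^k\omega)$, and hence $T(\omega)=1$. So
the nonnegative operators $\Lambda\gamma_n\Lambda$ converge weakly to $\Lambda\gamma\Lambda$, and
their traces converge to its trace. This implies convergence in $\fS_1$ \cite[Chapter 2]{Simon}.

For the pairing matrix, $\alpha\alpha^*\le\gamma$ and antisymmetry give
\begin{align*}
\big\|\Lambda(\alpha_n-P^k\alpha_n\bar P^l)\big\|_{\fS_2}
&\le\|\Lambda Q^k\alpha_n\|_{\fS_2}+\|\Lambda P^k\|\,\|Q^l\alpha_n\|_{\fS_2}\\
&\le\big[(M+T)(Q^k\omega_n)\big]^{1/2}+\|\Lambda P^k\|\,M(Q^l\omega_n)^{1/2},
\end{align*}
and likewise for $\alpha$. By \eqref{eq:tight}, these errors vanish if we let $n$, then $l$, then
$k$ tend to infinity. For fixed $k$ and $l$, we have $P^k\alpha_n\bar P^l\to P^k\alpha\bar P^l$ in a
finite-dimensional space. Therefore $\Lambda\alpha_n\to\Lambda\alpha$ in $\fS_2$, and (1) is proved.

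\medskip\noindent
{\bf Step 3. Nonexistence for $m>0$.} The function $h(p)=\sqrt{p^2+m^2}-|p|$ takes values in $(0,m]$
and vanishes at infinity. By \eqref{eq:pos}, every $\sigma=(g,a)\in\cK$ of mass $\lambda_c$ satisfies
\[
\cE_m(\sigma)+m\lambda_c=\cE_0(\sigma)+\Tr(h(p)g)>0 .
\]
For the dilations $\sigma=\omega^\beta$ of the minimizer from Step 1, this quantity equals
$\Tr(h(\beta p)\gamma)$, which tends to zero as $\beta\to\infty$ by dominated convergence. Hence
$I_m(\lambda_c)=-m\lambda_c$, and the infimum is not attained. \qed

\section{Hartree--Fock minimizers}\label{sec:HF}

Let $\cR_N$ be the set of operators $0\le\gamma\le1$ of rank at most $N$ with $T(\gamma)<\infty$.
It is stable under weak limits and under $\gamma\mapsto Q\gamma Q$. Write $\gamma\in\cR_N$ as
$\sum_{j=1}^N\mu_j|u_j\rangle\langle u_j|$ with orthonormal $u_j\in H^{1/2}$. The self-interaction
of each orbital cancels in $W$, so the energy is affine in each $\mu_j$. This gives the well-known
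convex decomposition (cf.\ \cite{Lew})
\begin{equation}\label{eq:convex}
\cE_m(\gamma)=\sum_{S\subset\{1,\dots,N\}}\theta_S\,\cE_m(\gamma_S),\qquad
\theta_S=\prod_{j\in S}\mu_j\prod_{j\notin S}(1-\mu_j),
\end{equation}
where $\gamma_S=\sum_{j\in S}|u_j\rangle\langle u_j|$. The projection onto the range of $\gamma$
always occurs with positive weight.

\subsection{The massless problem}

We prove the first sentence of Theorem \ref{thm:HF}. Hardy--Kato gives $\kappa_N\ge4/(\pi N)$. Take
$N$ translates of a fixed bump function, with disjoint supports in a ball of radius $CN^{1/3}$. They
have $T\le CN$ and $W\ge cN^{5/3}$, so $\kappa_N\to0$.

Assume that $\kappa_N<\dots<\kappa_1$, which is true for $N=2$, and set $\kappa=\kappa_N$. Then
$\cE_0\ge0$ on $\cP_N$, and $\cE_0>0$ on $\cP_k$ for $1\le k<N$. By \eqref{eq:convex}, $\cE_0\ge0$ on
$\cR_N$. Choose $\gamma_n\in\cP_N$ with $T(\gamma_n)=1$ and $W(\gamma_n)\to2/\kappa$. By Lemma
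\ref{lem:nonvan}, we may assume that $\gamma_n\wto\gamma\ne0$. Let $P$ project onto the range of
$\gamma$, and let $Q=1-P$. Lemma \ref{lem:split} gives
\[
\cE_0(\gamma)=\lim_{n\to\infty}\big(\cE_0(\gamma_n)-\cE_0(Q\gamma_nQ)\big)\le0 .
\]
By \eqref{eq:convex}, $\cE_0(P)=0$. Hence $P$ has rank $N$ and attains $\kappa_N$.

Write $P=\sum_{j=1}^N\sigma_j$ with $\sigma_j\in\cP_1$. Then
\[
\sum_j\cE_0(\sigma_j)=T(P)=\frac\kappa2W(P)\le\frac{\kappa N}2\sum_j\|V_{\sigma_j}\|_\infty ,
\]
so Lemma \ref{lem:add} applies to $P$ and one of the $\sigma_j$. The resulting state
\eqref{eq:trial} lies in $\cR_{N+1}$ and has negative energy. By \eqref{eq:convex}, some projection
of rank at most $N+1$ has negative energy, and its rank can only be $N+1$. Thus
$\kappa_{N+1}<\kappa_N$, which closes the induction.

\subsection{Proof of Theorem \ref{thm:HF}}

Part (1) follows from $\cE_m\le\cE_0$ by dilation. Part (2) follows from Step 3 of the proof of
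Theorem \ref{thm:HFB}, with $\cP_N$ as the set of states and an optimizer for $\kappa_N$ in place of
$\omega$. Also, $I_m^{\rm HF}(1)=0$ is not attained, since $W=0$ on $\cP_1$. Only (3) remains. As in
\cite{Fri,LL}, we use induction on the number of particles.

Let $m>0$, $\kappa<\kappa_N$ and $I(k)=I_m^{\rm HF}(k)$, with $I(0)=0$. Consider the statement
\begin{itemize}
\item[$(A_k)$] For all large $R$, there is a projection in $\cP_k$ with orbitals supported in
$B(0,R)$ and energy at most $I(k)+CR^{-2}$.
\end{itemize}
Since $K_m\le p^2/(2m)$, $(A_1)$ holds. Let $2\le k\le N$, and assume $(A_l)$ for $1\le l<k$. We
show that $I(k)$ is attained and that $(A_k)$ holds.

\medskip\noindent
{\bf Step 1. Existence.} Let $a,b\ge1$ and $a+b\le k$. Place the projections from $(A_a)$ and
$(A_b)$ in balls whose centers are $3R$ apart. Their sum has energy at most
$I(a)+I(b)+CR^{-2}-\kappa ab/(5R)$. Hence
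\begin{equation}\label{eq:bind}
I(a+b)<I(a)+I(b),\qquad\text{and so}\quad I(k)<\dots<I(1)=I(0)=0 .
\end{equation}
Let $\gamma_n\in\cP_k$ be a minimizing sequence. We have $\cE_m\ge(1-\kappa/\kappa_k)T-mk$ on
$\cP_k$, and $I(k)<0$. So Lemma \ref{lem:nonvan} applies, and we may assume that
$\gamma_n\wto\gamma=\sum_{j=1}^k\mu_j|u_j\rangle\langle u_j|\ne0$.

Let $P$ project onto the range of $\gamma$, and let $Q=1-P$. Recall that $AA^*$ and $A^*A$ have the
same nonzero eigenvalues. Since $P\gamma_nP\to\gamma$ in norm, the $k$ eigenvalues of
$\gamma_nP\gamma_n$ on the range of $\gamma_n$ tend to the $\mu_j$. Those of $\gamma_nQ\gamma_n$,
and hence those of $Q\gamma_nQ\in\cR_k$, tend to $1-\mu_j$. Lemma \ref{lem:split} and
\eqref{eq:convex} now give
\[
I(k)=\cE_m(\gamma)+\lim_{n\to\infty}\cE_m(Q\gamma_nQ)
\ge\sum_S\theta_S\big[\cE_m(\gamma_S)+I(k-|S|)\big].
\]
By \eqref{eq:bind}, each bracket is at least $I(k)$, strictly so if $0<|S|<k$. The term with
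$\gamma_S=P\ne0$ has positive weight. Therefore $P\in\cP_k$ and $\cE_m(P)=I(k)$.

\medskip\noindent
{\bf Step 2. Proof of $(A_k)$.} Choose smooth real functions with $\chi^2+\eta^2=1$ and
$|\nabla\chi|+|\nabla\eta|\le C/R$, where $\chi$ equals $1$ on $B(0,R/2)$ and is supported in
$B(0,R)$. By \cite[Theorem 7.12]{LiebLoss},
\[
\langle u,K_mu\rangle=\iint|u(x)-u(y)|^2J(x-y)\,dx\,dy
\]
with a radial kernel $J\ge0$ satisfying $\int|z|^2J(z)\,dz<\infty$. Expanding the squares gives the
IMS bound $\chi K_m\chi+\eta K_m\eta\le K_m+CR^{-2}$.

Put $\delta=\int\eta^2\rho_P$, which tends to zero as $R\to\infty$. We have
$1-\chi(x)^2\chi(y)^2\le\eta(x)^2+\eta(y)^2$, and $V_P$ vanishes at infinity. Hence
\[
W(P)-W(\chi P\chi)\le2\int\eta^2\rho_PV_P\le o(1)\,\delta,
\]
and so $\cE_m(\chi P\chi)\le I(k)+CR^{-2}+o(1)\,\delta$.

The operator $\chi P\chi\in\cR_k$ has trace $k-\delta$, so it has rank $k$ for large $R$. Let
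$\Pi\in\cP_k$ project onto its range. The weight $\theta$ of $\Pi$ in \eqref{eq:convex} is the
product of the $k$ eigenvalues, so $1-\delta\le\theta\le1-\delta/k$. By \eqref{eq:convex} and
\eqref{eq:bind}, $\cE_m(\chi P\chi)\ge\theta\,\cE_m(\Pi)+(1-\theta)I(k-1)$. Combining the two
bounds, we obtain for large $R$
\[
\theta\big(\cE_m(\Pi)-I(k)\big)\le CR^{-2}+\delta\Big(o(1)-\frac{I(k-1)-I(k)}k\Big)\le CR^{-2}.
\]
This proves $(A_k)$ and completes the proof of Theorem \ref{thm:HF}. \qed

\end{document}
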